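\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\thh}{\tilde{H}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Quantitative Matroid Helly Theorems via Exterior Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be simplicial complexes on a set $V$, and let $M$ be a matroid on $V$ of rank $r$ that contains the Alexander dual of $Y$. Kalai and Meshulam proved that if $M\subset X$, then the complement of some simplex $\sigma\in X$ has rank at most the relative Leray number $L_Y(X)$. We show that $\sigma$ can be required to contain any prescribed basis of $M$. We also replace the assumption $M\subset X$ by an optimal counting condition: if fewer than $\binom{r}{k}$ independent sets of size $r-k$ lie outside $X$, then the complement of some simplex has rank at most $L_Y(X)+k$. As a consequence, the Eckhoff--Kalai upper bound theorem for Leray complexes extends to all matroids, representable or not. The proof combines multigraded free resolutions with a vanishing theorem for the homology of a matroid with coefficients in an exterior power.
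\end{abstract}

\section{Introduction}
\label{s:intro}

Throughout the paper $V$ is a finite set, and homology has coefficients in a fixed field $\FF$. A complex on $V$ is a family of subsets of $V$ that is closed under taking subsets; it need not contain all singletons. We write $X[C]$ for the subcomplex of $X$ induced on $C\subset V$, and $Y^{\vee}=\{A\subset V: V\setminus A\notin Y\}$ for the Alexander dual of $Y$. A matroid $M$ is regarded as the complex of its independent sets. Its rank function and closure operator are denoted by $\rho_M$ and $\cl_M$.

\begin{definition}[\cite{KM21}]
For complexes $X,Y$ on $V$, the \emph{relative Leray number} $L_Y(X)$ is the least $d\geq 0$ such that $\thh_i(X[V\setminus\tau])=0$ whenever $\tau\in Y$ and $i\geq d$. If $Y$ is the full simplex $2^V$, this is the \emph{Leray number} $L(X)$, and $X$ is called \emph{$d$-Leray} when $L(X)\leq d$.
\end{definition}

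Nerves of finite families of convex sets in $\mathbb{R}^d$ are $d$-Leray \cite{Wegner75}, and many Helly type theorems depend on this property alone. One of them is the colorful Helly theorem of Lov\'asz and B\'ar\'any \cite{B82}. Kalai and Meshulam \cite{KM05} proved it for $d$-Leray complexes, with the coloring replaced by an arbitrary matroid, and later obtained a relative version.

\begin{theorem}[\cite{KM21}]
\label{t:km}
If $M$ is a matroid and $Y^{\vee}\subset M\subset X$, then $\rho_M(V\setminus\sigma)\leq L_Y(X)$ for some $\sigma\in X$.
\end{theorem}

More is known for Wegner's smaller class of $d$-collapsible complexes, which still contains the nerves of convex sets in $\mathbb{R}^d$.

\begin{theorem}[{\cite[Theorem 2.1]{KM05}}]
\label{t:coll}
If a $d$-collapsible complex $X$ contains a matroid $M$, then some $\sigma\in X$ satisfies both $\rho_M(V\setminus\sigma)\leq d$ and $\rho_M(\sigma)=\rho_M(V)$.
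\end{theorem}

Kim and Lew \cite{KL24} generalized the collapsible and the Leray theorems, and in their work too the lower bound on $\rho_M(\sigma)$ is obtained only in the collapsible case. Rao \cite{Rao26} proved a refinement of the Leray theorem in terms of Leray numbers of links. Blagojevi\'c, Karasev and Zsigri \cite{BKZ26} and Sober\'on \cite{Sob26} replaced the matroid by more general structures.

A second line of research allows some simplices to be missing from $X$, and counts them. Its basic result is the upper bound theorem, proved for convex sets by Eckhoff \cite{Eck85} and Kalai \cite{Kal84}, and for Leray complexes by algebraic shifting (see \cite{Kal02,AKMM02}).

\begin{theorem}[\cite{Eck85,Kal84,Kal02}]
\label{t:ubt}
Let $X$ be a $d$-Leray complex on an $n$-element set $V$, and let $d<s\leq n$ and $d<q\leq n$. If fewer than $\sum_{j>d}\binom{s}{j}\binom{n-s}{q-j}$ of the $q$-subsets of $V$ lie outside $X$, then $X$ has a simplex of size $n-s+d+1$.
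\end{theorem}

The colorful counterpart of Theorem \ref{t:ubt} was proved for $d$-collapsible complexes by Bulavka, Goodarzi and Tancer \cite{BGT21}, who conjectured it for $d$-Leray complexes. McGinnis recently proved their conjecture, together with bounds on the other flag face numbers. A \emph{transversal} of a partition is a set with exactly one element in each part.

\begin{theorem}[\cite{McG26}]
\label{t:mcg}
Let $X$ be a $d$-Leray complex on $V=V_1\sqcup\cdots\sqcup V_{d+1}$, and let $1\leq t_j\leq |V_j|$. If fewer than $t_1\cdots t_{d+1}$ transversals lie outside $X$, then there are $\sigma\in X$ and $j$ such that $|V_j\setminus\sigma|<t_j$.
\end{theorem}

Theorems \ref{t:ubt} and \ref{t:mcg} concern the free matroid and partition matroids. Here we prove a counting theorem for all matroids, in the relative setting, with a conclusion stronger than that of Theorem \ref{t:coll}. Let
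$$
m_q(M,X)=\big|\{A\in M\setminus X: |A|=q\}\big|
$$
be the number of independent $q$-sets that are missing from $X$.

\begin{theorem}
\label{t:main}
Let $X,Y$ be complexes on $V$, and let $M$ be a matroid of rank $r$ on $V$ such that $Y^{\vee}\subset M$. Let $0\leq k\leq r$ and suppose that
$$
m:=m_{r-k}(M,X)<\binom{r}{k}.
$$
Then there are a simplex $\sigma\in X$ and an independent set $A\subset\sigma$ such that
\begin{equation}
\label{e:main}
|A|\leq L_Y(X)\qquad\text{and}\qquad \rho_M\big(A\cup(V\setminus\sigma)\big)\leq |A|+k.
\end{equation}
Moreover, let $D$ be any basis of $M$. For all but at most $m$ of the $\binom{r}{k}$ sets $B\subset D$ of size $r-k$, the pair $(\sigma,A)$ can be chosen so that $B\subset\sigma$.
\end{theorem}

In particular $\rho_M(V\setminus\sigma)\leq L_Y(X)+k$. The threshold $\binom{r}{k}$ is best possible for all values of $r$, $k$ and $L_Y(X)$ with $L_Y(X)+k<r$. For $k=0$ the hypothesis says that $M\subset X$, and (\ref{e:main}) gives $V\setminus\sigma\subset\cl_M(A)$. We thus obtain the following strengthening of Theorems \ref{t:km} and \ref{t:coll}.

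\begin{corollary}
\label{c:basis}
Let $M$ be a matroid such that $Y^{\vee}\subset M\subset X$. For every basis $B$ of $M$ there is an $A\in M$ with $|A|\leq L_Y(X)$ such that
$$
A\cup B\cup\big(V\setminus\cl_M(A)\big)\in X.
$$
\end{corollary}

For example, if a $d$-Leray complex $X$ contains all transversals of a partition into nonempty parts $V_1,\ldots,V_{d+1}$, then for \emph{every} transversal $B$ there is a $j$ with $V_j\cup B\in X$. For ordinary Leray numbers we determine the optimal threshold for independent sets of every size.

\begin{theorem}
\label{t:mubt}
Let $X$ be a $d$-Leray complex and let $M$ be a matroid of rank $r$, both on $V$. Let $d<s\leq r$ and $d<q\leq r$, and suppose that
\begin{equation}
\label{e:mubt}
m_q(M,X)<\sum_{j>d}\binom{s}{j}\binom{r-s}{q-j}.
\end{equation}
Then there are a flat $K$ of rank $s-1$ and an independent set $A\subset K$ of size $d$ such that $A\cup(V\setminus K)\in X$.
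\end{theorem}

The bound (\ref{e:mubt}) is sharp for all $d,q,r,s$, and Theorem \ref{t:ubt} is the case $M=2^V$. The same method gives a short proof of Theorem \ref{t:mcg}, with an additional conclusion.

\begin{corollary}
\label{c:color}
In Theorem \ref{t:mcg}, the simplex $\sigma$ can be chosen to contain a transversal.
\end{corollary}

The use of exterior powers in upper bound theorems goes back to Kalai \cite{Kal84}, and their colored form is taken from \cite{BGT21}. The colorful Helly theorem was first related to free resolutions by Fl{\o}ystad \cite{Flo11}. As in \cite{KM05,KM21}, and dually in \cite{AB06}, we locate $\sigma$ by finding a link with nonzero homology. Two further ingredients are needed here. The first is a carrier argument that forces $A$ and $B$ into $\sigma$. The second is a vanishing theorem for vector configurations that are only required to be independent on the independent sets of $M$. Every matroid has such a configuration, which is why representability plays no role.

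In Section \ref{s:links} we prove a criterion for the non-vanishing of the homology of a link (Proposition \ref{p:crit}), which does not involve matroids. In Section \ref{s:ext} we verify its hypotheses for exterior powers over a matroid. Section \ref{s:helly} contains the proofs of the results above and the examples showing sharpness.

\section{Non-Vanishing Links via Free Resolutions}
\label{s:links}

The link of $\tau\subset V$ in $X$ is $\lk(X,\tau)=\{\sigma\subset V\setminus\tau:\sigma\cup\tau\in X\}$. If $\tau\notin X$ it is the void complex, whose reduced homology is zero in all degrees. By contrast, $\thh_{-1}(\{\emptyset\})=\FF$. Leray numbers will enter only through the following fact.

\begin{proposition}[{\cite[Proposition 2.1]{KM21}}]
\label{p:links}
If $\tau\in Y$ and $i\geq L_Y(X)$, then $\thh_i(\lk(X,\tau))=0$.
\end{proposition}

Give $S=\FF[x_v:v\in V]$ its $\mathbb{Z}^V$-grading, and identify subsets of $V$ with their indicator vectors. Thus $x^C=\prod_{v\in C}x_v$, and $S(-C)$ is the free module with one generator of degree $C$. Let $I_X=(x^A:A\notin X)$ be the Stanley--Reisner ideal of $X$. We use Hochster's formula for the local cohomology of $S/I_X$ (see \cite[Theorem 5.3.8]{BH98} or \cite[Chapter 13]{MS05}), in the form given to it by graded local duality.

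\begin{theorem}[Hochster]
\label{t:hoch}
If $X$ is not void, then for all $C\subset V$ and $j\geq 0$
$$
\Ext^j_S\big(S/I_X,S(-C)\big)_0\cong\thh_{|C|-j-1}\big(\lk(X,V\setminus C)\big).
$$
\end{theorem}

A \emph{coefficient system} on $V$ is a family $\cu=\{U_A:A\subset V\}$ of subspaces of a finite dimensional vector space $U_{\emptyset}$, such that $U_{A'}\subset U_A$ whenever $A\subset A'$. Order $V$ linearly. For $C\subset V$, let $\Gamma_*(C;\cu)$ be the chain complex
$$
\Gamma_i(C;\cu)=\bigoplus_{A\subset C,\ |A|=i}U_A,\qquad
\partial\big(u[A]\big)=\sum_{v\in A}(-1)^{|\{a\in A:\,a<v\}|}\,u[A\setminus\{v\}],
$$
where $u[A]$ stands for the element $u$ of the summand $U_A$. Its homology, denoted by $H_*(C;\cu)$, does not depend on the order.

\begin{definition}
\label{d:carrier}
Let $B\subset V$. A \emph{carrier} for $(\cu,B)$ is a family of non-void complexes $Z_C\subset 2^{C\setminus B}$, indexed by the sets $C\subset V$, such that
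\begin{itemize}
\item[(a)] $Z_{C'}\subset Z_C$ whenever $C'\subset C$;
\item[(b)] $\thh_{|C|-i-2}(Z_C)=0$ whenever $C\not\subset B$ and $H_i(C;\cu)\neq 0$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{p:crit}
Let $X$ be a complex on $V$, let $\{Z_C\}$ be a carrier for $(\cu,B)$, and suppose that $U_B\not\subset\sum_{A\notin X}U_A$. Then there are $C\subset V$, $i\geq 0$ and $J\in Z_C$ such that
$$
H_i(C;\cu)\neq 0,\qquad \thh_{i-1}\big(\lk(X,V\setminus C)\big)\neq 0,\qquad V\setminus J\in X.
$$
\end{proposition}

\begin{proof}
All modules below are $\mathbb{Z}^V$-graded, and all homomorphisms and chain maps preserve the grading. The assumption implies that $B\in X$, so $X$ is not void. Choose $u\in U_B$ and a functional $\omega\in U_{\emptyset}^*$ such that $\omega(u)=1$ and $\omega$ vanishes on $U_A$ for every $A\notin X$. Let
$$
N=\bigoplus_{a\in\mathbb{N}^V}N_a,\qquad N_a=(U_{\supp a})^*,
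$$
with the variables acting by restriction of functionals. This is a squarefree $S$-module in the sense of Yanagawa \cite{Yan00}, and it is generated by $N_0$. Put $R=S/I_X$ and $\mathfrak{p}=(x_v:v\notin B)$, and define homomorphisms
$$
R\xrightarrow{\ \alpha\ }N\xrightarrow{\ \beta\ }S/\mathfrak{p}
$$
as follows. Let $\alpha(1)=\omega$; this is legitimate since $x^A\omega=0$ for $A\notin X$. For $g\in N_a$, let $\beta(g)=g(u)x^a$ if $\supp a\subset B$, and let $\beta(g)=0$ otherwise. Then $\beta\alpha(1)=1$, so $\beta\alpha\neq 0$.

\medskip\noindent
\emph{Step 1: The resolution of $N$.}
Let $F$ be the minimal free resolution of $N$, and fix a homogeneous basis of each $F_j$. The number of basis elements of $F_j$ of degree $a\in\mathbb{N}^V$ is $\dim\Tor_j^S(N,\FF)_a$. These groups are the homology of the degree $a$ part of the Koszul complex of $N$, whose $j$-th term is
$$
\bigoplus_{J\subset\supp a,\ |J|=j}N_{a-J}.
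$$
If $a_v\geq 2$ for some $v$, then $x_v:N_{a-J-\{v\}}\to N_{a-J}$ is bijective for all $J\subset\supp a\setminus\{v\}$. The complex is then the mapping cone of an isomorphism, and is exact. If $a$ is a set $C$, the substitution $A=C\setminus J$ identifies the complex, after changing the signs of some summands, with the dual of $\Gamma_*(C;\cu)$. Hence the degree of every basis element is a subset of $V$, and
\begin{equation}
\label{e:tor}
F_j\text{ has a basis element of degree }C\quad\Longleftrightarrow\quad H_{|C|-j}(C;\cu)\neq 0.
\end{equation}
The boundary of a basis element of degree $C$ involves only basis elements of degrees $C'\subset C$.

\medskip\noindent
\emph{Step 2: A carried lift of $\beta$.}
Let $T$ be the Koszul complex resolving $S/\mathfrak{p}$. The module $T_j$ has a basis $\{\theta_J: J\subset V\setminus B,\ |J|=j\}$ with $\deg\theta_J=J$. Let $T^C$ be the subcomplex generated by the $\theta_J$ with $J\in Z_C$. Its degree $C$ part has the $\FF$-basis $\{x^{C\setminus J}\theta_J:J\in Z_C\}$, and is the augmented chain complex of $Z_C$ shifted by one. Thus
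\begin{equation}
\label{e:tc}
H_j(T^C)_C\cong\thh_{j-1}(Z_C).
\end{equation}
We claim that $\beta$ lifts to a chain map $\phi:F\to T$ such that $\phi(f)\in T^C$ for every basis element $f$ of degree $C$.

On $F_0$ any lift will do, since $T_0\subset T^C$ for all $C$. Suppose that $\phi$ has been defined on $F_0,\ldots,F_{j-1}$, and let $f\in F_j$ be a basis element of degree $C$. By (a), the element $z=\phi(\partial f)$ is a cycle of degree $C$ in $T^C_{j-1}$. We need to show that it is a boundary in $T^C$. If $C\not\subset B$, then (\ref{e:tor}) and (b) give $\thh_{j-2}(Z_C)=0$, and we are done by (\ref{e:tc}). If $C\subset B$, then $Z_C=\{\emptyset\}$ and in fact $z=0$. For $j\geq 2$ this holds because $T^C_{j-1}=0$. For $j=1$, the element $z$ is a scalar multiple of $x^C\notin\mathfrak{p}$, and it maps to zero in $S/\mathfrak{p}$ because $\phi$ lifts $\beta$. This proves the claim.

\medskip\noindent
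\emph{Step 3: Homotopy classes.}
Let $G$ be the minimal free resolution of $R$, and lift $\alpha$ to a chain map $\psi:G\to F$. For a bounded complex $P$ of finitely generated free modules, let
$$
[G,P]=H^0\big(\Hom_S(G,P)_0\big)
$$
be the space of homotopy classes of chain maps $G\to P$. Filtering $P$ by homological degree gives a spectral sequence, converging to the cohomology of $\Hom_S(G,P)_0$, in which $\Ext^p_S(R,P_j)_0$ has total degree $p-j$. Therefore
\begin{equation}
\label{e:null}
[G,P]=0\quad\text{if}\quad\Ext^j_S(R,P_j)_0=0\ \text{ for all }j.
\end{equation}

Let $F'\subset F$ be generated by the basis elements whose degree $C$ satisfies $Z_C\subset X^{\vee}$. By (a), $F'$ is a subcomplex. Let $T'\subset T$ be the subcomplex generated by the $\theta_J$ with $J\in X^{\vee}$. By Step 2, $\phi(F')\subset T'$. If $J\in X^{\vee}$ then $\lk(X,V\setminus J)$ is void, so Theorem \ref{t:hoch} and (\ref{e:null}) give $[G,T']=0$.

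Now suppose that the proposition is false. Consider a basis element of $F_j$ that is not in $F'$. Let $C$ be its degree and put $i=|C|-j$. Then $H_i(C;\cu)\neq 0$ by (\ref{e:tor}), and $Z_C\not\subset X^{\vee}$ means that $V\setminus J\in X$ for some $J\in Z_C$. Hence $\thh_{i-1}(\lk(X,V\setminus C))=0$. Theorem \ref{t:hoch} and (\ref{e:null}) now give $[G,F/F']=0$. The sequence
$$
[G,F']\to[G,F]\to[G,F/F']
$$
is exact, so $\psi$ is homotopic to a chain map $\psi'$ with image in $F'$. The map $\phi\psi'$ factors through $T'$ and is therefore null-homotopic. Hence so is $\phi\psi$. But $\phi\psi$ induces $\beta\alpha\neq 0$ on $H_0$, a contradiction.
\end{proof}

The simplest choice of $\cu$ and $\{Z_C\}$ already gives a statement in which $M$ need not be a matroid. The case $B=\emptyset$ is closely related to the homological criteria of \cite{KM05,BKZ26,Sob26}.

\begin{corollary}
\label{c:any}
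Let $M\subset X$ be arbitrary complexes on $V$, and let $B\in M$. Then there are $\tau\subset V$ and $i\geq -1$ such that $\tau\cup B\in X$, and both $\thh_i(M[V\setminus\tau])$ and $\thh_i(\lk(X,\tau))$ are nonzero.
\end{corollary}

\begin{proof}
Let $U_A=\FF$ for $A\in M$ and $U_A=0$ otherwise, so that $H_i(C;\cu)=\thh_{i-1}(M[C])$. Apply Proposition \ref{p:crit} with the carrier $Z_C=2^{C\setminus B}$, and put $\tau=V\setminus C$. Then $\tau\cup B\subset V\setminus J\in X$.
\end{proof}

\section{Exterior Powers and Vanishing Homology}
\label{s:ext}

We refer to \cite{Oxley11} for duals, contractions and truncations of matroids. Recall that a matroid of rank $t$ has no reduced homology in degrees below $t-1$ (see \cite{Bj92}).

Let $M$ be a matroid on $V$ and let $E$ be a finite dimensional vector space over $\FF$. A \emph{weak representation} of $M$ in $E$ is a family $(e_v)_{v\in V}$ of vectors in $E$ such that $(e_v)_{v\in A}$ is linearly independent for every $A\in M$. Nothing is required of the dependent sets. Extending the field does not change Leray numbers, so from now on we assume that $\FF$ is infinite. Every matroid of rank $r$ then has a weak representation in $\FF^r$, namely
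\begin{equation}
\label{e:moment}
e_v=(1,\lambda_v,\ldots,\lambda_v^{r-1}),\qquad\text{where the }\lambda_v\in\FF\text{ are distinct}.
\end{equation}

Fix a weak representation and an integer $q$, and put $k=\dim E-q$. Write $e_A$ for the exterior product of the vectors $e_v$, $v\in A$, in increasing order. Define a coefficient system $\cu$ of subspaces of $\ext{q}E$ by
\begin{equation}
\label{e:system}
U_A=\begin{cases} e_A\wedge\ext{q-|A|}E & \text{if } A\in M,\\ 0 & \text{if } A\notin M,\end{cases}
\end{equation}
where negative exterior powers are zero.

\begin{proposition}
\label{p:vanish}
Suppose that $H_i(C;\cu)\neq 0$. Then $i\geq\rho_M(C)-k$. If moreover $C\in M$, then $i=0$.
\end{proposition}

\begin{proof}
We use induction on $|C|$, simultaneously for all matroids, weak representations and integers $q$.

Suppose first that $C\in M$. Extend $(e_v)_{v\in C}$ to a basis of $E$, indexed by an abstract set $D\supset C$. For $A\subset C$, the space $U_A$ is spanned by the products $e_Q$ of the basis vectors, where $A\subset Q\subset D$ and $|Q|=q$. Hence $\Gamma_*(C;\cu)$ is the direct sum, over all $q$-sets $Q\subset D$, of the shifted augmented chain complexes of the simplices $2^{Q\cap C}$. Such a summand is exact unless $Q\cap C=\emptyset$, in which case it is $\FF$ in degree $0$. Thus $i=0$ and $q\leq\dim E-|C|$. The last inequality says that $\rho_M(C)-k\leq 0$.

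Now suppose that $C\notin M$. Choose an element $v$ of a circuit contained in $C$, and let $C'=C\setminus\{v\}$. Then $\rho_M(C')=\rho_M(C)$. If $v$ is a loop, then $\Gamma_*(C;\cu)=\Gamma_*(C';\cu)$ and induction applies. Otherwise $e_v\neq 0$, and the images of the remaining vectors in $\bar{E}=E/\FF e_v$ form a weak representation of $M/v$. Let $\bar{\cu}$ be the corresponding coefficient system in $\ext{q-1}\bar{E}$. The map $\xi\mapsto\xi\wedge e_v$ is a well defined injection $\ext{q-1}\bar{E}\to\ext{q}E$, and it maps $\bar{U}_A$ onto $U_{A\cup\{v\}}$ for every $A\subset C'$. Taking $v$ last in the order of $V$, we obtain an exact sequence of chain complexes
$$
0\to\Gamma_*(C';\cu)\to\Gamma_*(C;\cu)\to\Gamma_{*-1}(C';\bar{\cu})\to 0.
$$
Therefore $H_i(C';\cu)\neq 0$ or $H_{i-1}(C';\bar{\cu})\neq 0$. In the first case induction gives $i\geq\rho_M(C)-k$. In the second case, since $\dim\bar{E}-(q-1)=k$ and $\rho_{M/v}(C')=\rho_M(C)-1$, induction gives $i-1\geq\rho_M(C)-1-k$.
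\end{proof}

\begin{proposition}
\label{p:carrier}
Suppose that $k\geq 0$, and let $B\in M$. Then the complexes
$$
Z_C=\{J\subset C\setminus B:\rho_M(C\setminus J)\geq\rho_M(C)-k\}
$$
form a carrier for $(\cu,B)$.
\end{proposition}

\begin{proof}
Since $k\geq 0$, each $Z_C$ contains $\emptyset$. If $J\subset C'\subset C$, then submodularity applied to $C'$ and $C\setminus J$ gives
$$
\rho_M(C)-\rho_M(C\setminus J)\leq\rho_M(C')-\rho_M(C'\setminus J).
$$
This proves condition (a) of Definition \ref{d:carrier}.

For (b), let $C\not\subset B$ and $H_i(C;\cu)\neq 0$, and put $t=\rho_M(C)-k$. By Proposition \ref{p:vanish}, $i\geq t$. If $|B\cap C|\geq t$, then $Z_C$ is the full simplex on the nonempty set $C\setminus B$, and is acyclic. Otherwise $0<t\leq\rho_M(C)$. Let $M'$ be the truncation of $M[C]$ to rank $t$. A set $J\subset C$ satisfies $\rho_M(C\setminus J)\geq t$ exactly when $C\setminus J$ spans $M'$, that is, when $J$ is independent in the dual of $M'$. Hence $Z_C$ is the restriction of this dual matroid to $C\setminus B$. The set $B\cap C$ extends to a basis of $M'$, and the complement of that basis in $C$ belongs to $Z_C$. So $Z_C$ is a matroid of rank $|C|-t$. Since $|C|-i-2<|C|-t-1$, it follows that $\thh_{|C|-i-2}(Z_C)=0$.
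\end{proof}

Finally, for a complex $X$ on $V$ let
$$
W_q=\spn\{e_A:A\in M\setminus X,\ |A|=q\}\subset\ext{q}E.
$$
Clearly $\dim W_q\leq m_q(M,X)$.

\begin{proposition}
\label{p:span}
If $\dim E=\rho_M(V)$, then $\sum_{A\notin X}U_A=W_q$.
\end{proposition}

\begin{proof}
The inclusion $\supset$ is immediate. Conversely, let $A\in M\setminus X$, and extend $A$ to a basis $D$ of $M$. Then $(e_v)_{v\in D}$ is a basis of $E$, so $U_A$ is spanned by the vectors $e_Q$ with $A\subset Q\subset D$ and $|Q|=q$. All these sets $Q$ belong to $M\setminus X$.
\end{proof}

\section{A Quantitative Topological Colorful Helly Theorem}
\label{s:helly}

The results stated in the introduction all follow from the next theorem.

\begin{theorem}
\label{t:linear}
Let $X,Y$ be complexes on $V$, and let $M$ be a matroid of rank $r$ such that $Y^{\vee}\subset M$. Fix a weak representation of $M$ in an $r$-dimensional space. Let $0\leq k\leq r$, and let $B$ be an independent set of size $r-k$ with $e_B\notin W_{r-k}$. Then there are a simplex $\sigma\in X$ containing $B$ and an independent set $A\subset\sigma$ that satisfy (\ref{e:main}).
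\end{theorem}

\begin{proof}
Let $\cu$ be the system (\ref{e:system}) with $q=r-k$, and let $\{Z_C\}$ be the carrier of Proposition \ref{p:carrier}. By Proposition \ref{p:span}, the vector $e_B\in U_B$ does not lie in $\sum_{A\notin X}U_A$. Hence Proposition \ref{p:crit} provides $C\subset V$, $i\geq 0$ and $J\in Z_C$ such that
$$
H_i(C;\cu)\neq 0,\qquad\thh_{i-1}\big(\lk(X,V\setminus C)\big)\neq 0,\qquad\sigma:=V\setminus J\in X.
$$
As $J\cap B=\emptyset$, we have $B\subset\sigma$.

We check that $i\leq L_Y(X)$. This is trivial if $i=0$. If $i>0$, then $C\notin M$ by Proposition \ref{p:vanish}. Hence $C\notin Y^{\vee}$, that is, $V\setminus C\in Y$, and Proposition \ref{p:links} gives $i-1<L_Y(X)$.

Let $t=\max\{\rho_M(C)-k,0\}$. Since $J\in Z_C$, there is an independent set $A\subset C\setminus J\subset\sigma$ of size $t$. By Proposition \ref{p:vanish}, $|A|\leq i\leq L_Y(X)$. Finally, $A\cup(V\setminus\sigma)=A\cup J\subset C$, and so
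$$
\rho_M\big(A\cup(V\setminus\sigma)\big)\leq\rho_M(C)\leq|A|+k.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Use the weak representation (\ref{e:moment}), and let $D$ be a basis of $M$. The $\binom{r}{k}$ vectors $e_B$ with $B\subset D$ and $|B|=r-k$ are linearly independent. Since $\dim W_{r-k}\leq m$, at most $m$ of them lie in $W_{r-k}$. Theorem \ref{t:linear} applies to each of the remaining sets $B$, and there is at least one such set because $m<\binom{r}{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mubt}]
Suppose that there is no pair $(K,A)$ as required. Use the weak representation (\ref{e:moment}), and let $f_1,\ldots,f_r$ be the standard basis of $E=\FF^r$. Let $\pi:\FF^r\to\FF^s$ be the projection on the first $s$ coordinates, extended to the exterior algebras. The vectors $\pi(e_v)$ form a weak representation of the truncation $M'$ of $M$ to rank $s$, and $M'$ has the same independent $(d+1)$-sets as $M$. We claim that
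\begin{equation}
\label{e:onto}
\pi(W_{d+1})=\ext{d+1}\FF^s.
\end{equation}
Otherwise $\pi(e_B)\notin\pi(W_{d+1})$ for some $(d+1)$-subset $B$ of a basis of $M'$. Apply Theorem \ref{t:linear} to $M'$ with $Y=2^V$ and $k=s-d-1$. We obtain $\sigma\in X$ containing $B$, and an independent $A\subset\sigma$ with $|A|\leq d$ and $\rho_{M'}(A\cup(V\setminus\sigma))\leq|A|+k$. Adding elements of $B$ to $A$ preserves the last inequality, so by the exchange axiom we may assume that $|A|=d$. Then $A\cup(V\setminus\sigma)$ has rank at most $s-1$ in $M'$, and hence also in $M$. It therefore lies in a flat $K$ of $M$ of rank $s-1$. Now $A\cup(V\setminus K)\subset\sigma$, contrary to our assumption. This proves (\ref{e:onto}).

Write $[s]=\{1,\ldots,s\}$, and let $Q\subset[r]$ be a $q$-set with $|Q\cap[s]|>d$. Choose a $(d+1)$-set $Q_0\subset Q\cap[s]$. By (\ref{e:onto}) there is a $g\in W_{d+1}$ with $\pi(g)=f_{Q_0}$. The vector $g_Q=g\wedge f_{Q\setminus Q_0}$ lies in $W_q$ by Proposition \ref{p:span}. It equals $\pm f_Q$ plus a linear combination of vectors $f_{Q'}$ with $|Q'\setminus[s]|>|Q\setminus[s]|$. The vectors $g_Q$ are therefore linearly independent, and
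$$
m_q(M,X)\geq\dim W_q\geq\sum_{j>d}\binom{s}{j}\binom{r-s}{q-j}.
$$
This contradicts (\ref{e:mubt}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:color}]
Let $M$ be the direct sum of the uniform matroids of rank $t_j$ on $V_j$, and let $r=\sum_j t_j$. Choose a weak representation of each summand in a $t_j$-dimensional space $E_j$, and let $E=\bigoplus_jE_j$. The space $\ext{d+1}E$ is $\mathbb{N}^{d+1}$-graded, and $e_A$ is homogeneous of degree $(|A\cap V_j|)_j$. The part of $W_{d+1}$ of degree $(1,\ldots,1)$ is thus spanned by the vectors of the transversals outside $X$, and has dimension less than $t_1\cdots t_{d+1}$. On the other hand, the transversals contained in a fixed basis of $M$ give $t_1\cdots t_{d+1}$ linearly independent vectors of this degree. So $e_B\notin W_{d+1}$ for some transversal $B$. Theorem \ref{t:linear}, with $Y=2^V$ and $k=r-d-1$, gives a simplex $\sigma\supset B$ with $\rho_M(V\setminus\sigma)\leq r-1$. This means that $|V_j\setminus\sigma|<t_j$ for some $j$.
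\end{proof}

\medskip\noindent
\textbf{Sharpness.}
Let $|V|=r$ and $M=Y=2^V$. Fix $V_0\subset V$ of size $s>d$, and let
$$
X=\{\sigma\subset V:|\sigma\cap V_0|\leq d\}.
$$
This is the usual extremal complex for Theorem \ref{t:ubt}. Each induced subcomplex of $X$ is a cone or the $(d-1)$-skeleton of a simplex, and $L(X)=d$. The two sides of (\ref{e:mubt}) are equal, while no simplex of $X$ has $r-s+d+1$ vertices. Hence Theorem \ref{t:mubt} is sharp. If $s=d+k+1$, then $m_{r-k}(M,X)=\binom{r}{k}$ and $|V\setminus\sigma|>k$ for all $\sigma\in X$, so (\ref{e:main}) fails. Hence Theorem \ref{t:main} is sharp whenever $d+k<r$.

For $k=r-d-1$ the threshold is optimal even for the weaker conclusion $\rho_M(V\setminus\sigma)\leq d+k$. Let $M$ be the partition matroid on $V=[r]\times[d+1]$ with parts $\{j\}\times[d+1]$. Let $X$ be the complex whose minimal non-faces are the sets $\{(j,l):l\leq a_j\}$, where $a\in\mathbb{N}^r$ and $\sum_j a_j=d+1$. Then $I_X$ is the polarization of $(y_1,\ldots,y_r)^{d+1}$. It has a linear resolution, so $L(X)=d$ by Hochster's formula for Betti numbers (see \cite{MS05}). Exactly $\binom{r}{d+1}=\binom{r}{k}$ independent $(d+1)$-sets lie outside $X$. No part of the partition is a simplex of $X$, so $\rho_M(V\setminus\sigma)=r>d+k$ for every $\sigma\in X$.

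\medskip\noindent
\textbf{Remark.}
The thresholds above depend on $M$ only through its rank, and we do not claim that they are optimal for each individual matroid. In particular, we leave the following density question open. If a $d$-Leray complex contains an $\alpha$-fraction of the bases of a matroid of rank $d+1$, must one of its simplices contain a $\big(1-(1-\alpha)^{1/(d+1)}\big)$-fraction of some cocircuit? For partition matroids this follows from Theorem \ref{t:mcg}.

\end{document}
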